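\documentclass[12pt]{article}
\usepackage{times,enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hs}[2]{\langle #1,#2\rangle}
\newcommand{\hdelta}{\widehat{\delta}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\N}{N}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
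\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Harpaz's theorem on integral points\\
on pencils of affine conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz found sufficient conditions for a pencil of affine conics over $\QQ$,
such as a conic log K3 surface, to have an $S$-integral point. We give a short
proof of his theorem. The unit theorem replaces arithmetic duality for tori,
and the choice of one matrix of maximal rank replaces the induction on Selmer
groups.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a simpler proof of the main theorem of Harpaz's
article~\cite{Ha19}. Let $S_0$ be a finite set of places of $\QQ$ with
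$\infty\in S_0$. The theorem produces $S_0$-integral solutions of equations
\[
f(t,s)x^2+g(t,s)y^2=1,
\]
where $f$ and $g$ are forms of even degree and $fg$ is a product of pairwise
non-proportional linear forms over $\QQ$. The full statement is
Theorem~\ref{t:main} below. It is illustrated by the following special case,
also from~\cite{Ha19}, in which the equation defines a log K3 surface.

\begin{thm}[Harpaz]\label{t:intro}
Suppose that $2,\infty\in S_0$. For $1\le i\le4$ let $p_i=c_it+d_is$, with
$c_i,d_i$ coprime in $\ZZ_{S_0}$, and put $\Delta_{i,j}=c_jd_i-c_id_j$. If the
seven numbers $-1$ and $\Delta_{i,j}$ $(i<j)$ are non-zero and linearly
independent in $\QQ^*/(\QQ^*)^2$, then $p_1p_2x^2+p_3p_4y^2=1$ has a solution
$(t,s,x,y)\in\ZZ_{S_0}^4$.
\end{thm}

Harpaz's proof carries over to integral points the \textbf{descent-fibration
method}, which Swinnerton-Dyer introduced in~\cite{SD95} and developed with
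Colliot-Th\'el\`ene and Skorobogatov in~\cite{CTSSD98} for pencils of curves of
genus $1$. Following~\cite{HSW14}, it uses the theorem of Green, Tao and Ziegler
where those papers assume Schinzel's hypothesis. Uppal~\cite{Up23} later applied
Harpaz's formalism to pencils over $\A^1$, under Schinzel's hypothesis. For
recent developments in genus $1$ see~\cite{CTS26}. We know of no proof of
Theorem~\ref{t:main} other than the original one.

That proof has two main parts. The first is a solubility criterion for a single
fiber, obtained from \'etale cohomology and the duality of Tate--Shafarevich
groups of tori. The second is an induction which adds one auxiliary prime at a
time. At each stage one finds a new fiber and compares its Selmer and dual
Selmer groups, in suitably modified versions, with those of the previous fiber.

We replace both parts. For a single fiber it is enough to count units in a
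quadratic field. In place of the induction we use one auxiliary prime of
\textbf{every} possible type from the start. The relevant part of the Selmer
group is then the kernel of a matrix with four blocks. Three of them are the
same for all the fibers considered, and the fourth can be changed by an
arbitrary symmetric matrix. We show that any fiber for which the rank is maximal
has an integral point. Apart from the Green--Tao--Ziegler theorem, and the
purity theorem used to unpack the Brauer--Manin hypothesis, the proof needs only
the Hilbert symbol over $\QQ$, Hilbert's Theorem 90, and Dirichlet's theorems on
primes and on units.

Several ingredients are borrowed. Counting units is the $S$-integral form of the
argument of Legendre and Dirichlet on the Pell equation; see~\cite{Le03} for its
history. The matrix is a variant of R\'edei's~\cite{Re34}. Prescribing the
mutual Legendre symbols of primes is classical, and auxiliary primes are also
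combined with prime values of linear forms in~\cite{KP24}. From~\cite{Ha19} we
keep the local computation and the rescaling trick of \S\ref{ss:brauer}, the
restriction to classes of even degree, and the idea of removing an element from
a Selmer group and from its dual simultaneously. What we add is the reduction of
the descent-fibration argument to the choice of one block in an otherwise fixed
matrix.

We treat a single conic in \S\ref{s:descent} and pencils in \S\ref{s:pencils}.
No result of~\cite{Ha19} is used.

\section{$2$-Descent for affine conics}\label{s:descent}

\subsection{Preliminaries}

We identify finite places of $\QQ$ with prime numbers. For a finite set of
places $S\ni\infty$ put $U_S=\ZZ_S^*/(\ZZ_S^*)^2\subseteq\QQ^*/(\QQ^*)^2$. This
is an $\FF_2$-vector space of dimension $|S|$. We use the same letter for an
element and for its class modulo squares. The Hilbert symbol
$\hs{\alpha}{\beta}_v$ is written additively, with values in $\FF_2$, and so is
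the Legendre symbol $\chi_v(\alpha)$ of a unit $\alpha$ at an odd prime $v$. We
use the following standard facts (see~\cite[Chapters I, III and VI]{Se73}).

\begin{enumerate}[(H1)]
\item
The Hilbert symbol is a non-degenerate symmetric bilinear form on
$\QQ_v^*/(\QQ_v^*)^2$. It vanishes if and only if $\alpha x^2+\beta y^2=z^2$ has
a non-zero solution; in particular $\hs{\alpha}{-\alpha}_v=0$. For
$\alpha,\beta\in\QQ^*$ it satisfies the \textbf{reciprocity law}
$\sum_v\hs{\alpha}{\beta}_v=0$.
\item
If $v$ is an odd prime and $\alpha\in\ZZ_v^*$, then
$\hs{\alpha}{\beta}_v=\val_v(\beta)\chi_v(\alpha)$.
\item
If $2,v\in S$ and $\beta\in\QQ_v^*$, there is a $c\in U_S$ such that
$\hs{w}{\beta}_v=\chi_w(c)$ for all primes $w\notin S$. (This is quadratic
reciprocity: $c=1$ for $v=\infty$, $c\in\{\pm1,\pm2\}$ for $v=2$, and $c$ is $1$
or $(-1)^{(v-1)/2}v$ for odd $v$.)
\item
Every linear form $U_S\to\FF_2$ is the restriction of $\chi_w$ for some odd
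prime $w\notin S$. (This follows from quadratic reciprocity and Dirichlet's
theorem on primes.)
\end{enumerate}

\subsection{The Selmer group}

Let $f,g\in\ZZ_{S_0}$ be such that $D=-fg$ is not a square and $\val_v(D)\le1$
for all $v\notin S_0$. Let $\Sigma$ consist of $S_0$ and the primes dividing
$D$, and assume that $2\in\Sigma$. The \textbf{Selmer group} of $D$ is
\[
\Sel(D)=\{k\in U_\Sigma : \hs{k}{D}_v=0\text{ for all }v\in\Sigma\}.
\]

\begin{prop}\label{p:units}
Let $r$ be the number of places of $S_0$ at which $D$ is a square. If
$f\in\Sel(D)$ and $\dim\Sel(D)\le r+1$, then $fx^2+gy^2=1$ has a solution in
$\ZZ_{S_0}$.
\end{prop}

\begin{proof}
Since $2D\in\ZZ_\Sigma^*$, the ring $\OO=\ZZ_\Sigma[\sqrt D]$ is the ring of
$\Sigma$-integers of $\QQ(\sqrt D)$. This field has $|\Sigma|+r$ places above
$\Sigma$, so by the unit theorem $\OO^*/\ZZ_\Sigma^*$ is finitely generated of
rank $r$. In this quotient $\sqrt D$ has order $2$. Hence
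$E=\OO^*/\ZZ_\Sigma^*(\OO^*)^2$ has dimension at least $r+1$.

The norm induces a map $E\to\Sel(D)$, and we claim that it is injective. Let
$\beta\in\OO^*$ have norm $c^2$, with $c\in\ZZ_\Sigma^*$. By Hilbert's Theorem
90 we have $\beta/c=\gamma/\overline\gamma$, and we may scale
$\gamma=\gamma_0+\gamma_1\sqrt D$ so that $\gamma_0,\gamma_1$ are coprime
integers. The ideal $\gamma\OO$ contains $\overline\gamma$, hence $2\gamma_0$
and $2\gamma_1\sqrt D$, hence $1$. So $\gamma\in\OO^*$, and
$\beta=c\N(\gamma)^{-1}\gamma^2$ is trivial in $E$.

Comparing dimensions, the map is surjective. Thus $f$ is the norm of an element
of $\OO^*$, which we can write as $fx+y\sqrt D$ with $x,y\in\ZZ_\Sigma$. This
gives $fx^2+gy^2=1$. At a prime $v\in\Sigma\setminus S_0$ we have
$\{\val_v(f),\val_v(g)\}=\{0,1\}$. The two summands therefore have different
valuations, so both are $v$-integral, and then so are $x$ and $y$.
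\end{proof}

\section{Integral points on pencils of affine conics}\label{s:pencils}

The following data are fixed throughout this section. Let $S_0\ni\infty$ be a
finite set of places of $\QQ$, and let $\I=\cA\sqcup\cB$ be a non-empty finite
set with $|\cA|=2n$ and $|\cB|=2m$. For $i\in\I$ let $p_i=c_it+d_is$, where
$c_i,d_i$ are coprime in $\ZZ_{S_0}$, and let $\xi_i=(d_i,-c_i)$. We assume that
$\Delta_{i,j}=p_j(\xi_i)$ is non-zero for $i\ne j$. For $\J\subseteq\I$ write
$p_\J=\prod_{j\in\J}p_j$. Given non-zero $a,b\in\ZZ_{S_0}$, set
\[
f=ap_\cA,\qquad g=bp_\cB,\qquad D=-fg=-abp_\I .
\]
Let $\Y\to\PP^1_{S_0}$ be the pencil of affine conics defined in the vector
bundle $\OO(-n)\oplus\OO(-m)$ by
\begin{equation}\label{e:pencil}
f(t,s)x^2+g(t,s)y^2=1,
\end{equation}
and let $\X$ be its pullback to $\A^2_{S_0}\setminus\{(0,0)\}$. A point of $\X$
is thus a solution $(t,s,x,y)$ of~\eqref{e:pencil} in which $t$ and $s$ generate
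the unit ideal. The generic fibers $X$ and $Y$ are smooth over $\A^2_\QQ$ and
$\PP^1_\QQ$ respectively, because $2fx$ and $2gy$ never vanish together. The
\textbf{vertical Brauer group} $\Br^{\mathrm{vert}}(Y)$ consists of the classes
in $\Br(Y)$ which come from $\Br(\QQ(\PP^1))$.

\subsection{Main results}

Let $\G$ be the group of all $cp_\J$, with $c\in\QQ^*$ and $\J\subseteq\I$,
taken modulo squares in $\QQ(t,s)^*$. We call $cp_\J$ \textbf{even} if $|\J|$ is
even.

\begin{define}
For $i\in\I$ let $\delta_i,\hdelta_i:\G\to\QQ^*/(\QQ^*)^2$ be the homomorphisms
determined by
\[
\delta_i(cp_\J)=\hdelta_i(cp_\J)=cp_\J(\xi_i)\ \text{ if }i\notin\J,
\qquad \delta_i(-D)=1,\qquad \hdelta_i(D)=1 .
\]
Put $e_i=g(\xi_i)$ for $i\in\cA$ and $e_i=f(\xi_i)$ for $i\in\cB$, so that
$\delta_i(f)=\delta_i(g)=e_i$. We define
\begin{align*}
\G_D&=\{z\in\G\text{ even} : \delta_i(z)\in\{1,e_i\}\text{ for all }i\in\I\},\\
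\G^D&=\{z\in\G\text{ even} : \hdelta_i(z)\in\{1,e_i\}\text{ for all }i\in\I\}.
\end{align*}
\end{define}

\begin{assume}[Condition (D)]
$\G_D=\langle f,g\rangle$ and $\G^D=\langle D\rangle$.
\end{assume}

In~\cite{Ha19} the classes $\delta_i(cp_\J)$, $\hdelta_i(cp_\J)$ and $e_i$ are
written $[cD_i^\J]$, $[c\widehat D_i^\J]$ and $[aD_i^\cA]$, and $D$ is
$-dp_\I$. With this dictionary the following is~\cite[Theorem 3.1.12]{Ha19}.

\begin{thm}[Harpaz]\label{t:main}
Suppose that Condition~{\rm(D)} holds, and that we are given points
$(t_v,s_v,x_v,y_v)$, in $X(\QQ_v)$ for $v\in S_0$ and in $\X(\ZZ_v)$ for
$v\notin S_0$, with the following properties.
\begin{enumerate}[(1)]
\item
For all $v\notin S_0$ we have $\val_vD(t_v,s_v)\le1$, with equality if $v=2$.
\item
$D(t_v,s_v)$ is a non-zero square in $\QQ_v$ for at least two places $v\in S_0$.
\item
The resulting adelic point of $Y$ is orthogonal to $\Br^{\mathrm{vert}}(Y)$.
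\end{enumerate}
Then $\X$, and hence $\Y$, has an $S_0$-integral point.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:intro} assuming Theorem~\ref{t:main}]
Here $f=p_1p_2$ and $g=p_3p_4$. We first check Condition~(D). Let $z=cp_\J$ lie
in $\G_D$ or $\G^D$. Up to sign, $\delta_i(z)$ and $\hdelta_i(z)$ equal
$c\prod_j\Delta_{i,j}$, where $j$ runs over whichever of $\J$ and
$\I\setminus\J$ does not contain $i$. So for every $i$ the class $c$ lies in the
span of $-1$ and the $\Delta_{i,j}$ with $j\neq i$. By independence $c=\pm1$,
and then the condition at $i=1$ forces $z\in\langle-1,f,g\rangle$. Now
$f,g\in\G_D$ and $D\in\G^D$, while $-1$ lies in neither group. Also
$\pm f\notin\G^D$, since $\hdelta_1(f)=-e_1$ and $\hdelta_3(-f)=-e_3$. This
proves~(D).

For $v\in S_0$ choose $(t_v,s_v)$ near $\xi_1$ so that $D(t_v,s_v)$ is a
non-zero square. Then $fx^2+gy^2$ is isotropic and represents $1$. For
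$v\notin S_0$ choose, if possible, $(t_v,s_v)\in\ZZ_v^2$ with $D(t_v,s_v)$ a
unit; as $v$ is odd, the form then represents $1$ over $\ZZ_v$. This is
impossible only if $v=3$ and the $\xi_i$ reduce to the four points of
$\PP^1(\FF_3)$. In that case, as noted in~\cite{Ha19}, one can use their
cross-ratio: it gives $e_1/e_2\equiv-1$, so $e_i\equiv1\pmod3$ for $i=1$ or $2$.
Take $(t_3,s_3)\equiv\xi_i$ with $\val_3p_i(t_3,s_3)=1$. Then $g(t_3,s_3)$ is
the square of a unit. We now have local points satisfying (1) and (2).

Finally, if a class in $\Br(\QQ(\PP^1))$ becomes unramified on $Y$, then its
residue lies in $\{1,e_i\}$ at $p_i=0$ and is trivial elsewhere. The only
non-trivial relation among the classes $e_i$ is $e_1e_2e_3e_4=1$. By Faddeev's
exact sequence~\cite[\S1.5]{CTS21} the class is, modulo $\Br(\QQ)$, a multiple
of the quaternion class $(f/s^2,g/s^2)$, which vanishes on $Y$. So
$\Br^{\mathrm{vert}}(Y)$ consists of constant classes and (3) holds.
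\end{proof}

\subsection{An outline of the proof}

We look for $P\in\ZZ_{S_0}^2$ such that Proposition~\ref{p:units} applies to
$f(P)$ and $g(P)$.
\begin{enumerate}[(1)]
\item
In \S\ref{ss:brauer} we fix the behavior of $P$ at the bad places.
Hypothesis~(3) is used here, to ensure later that $f(P)$ lies in the Selmer
group.
\item
In \S\ref{ss:admissible} we require $D(P)$ to be divisible by one auxiliary
prime of each type. Using \S\ref{ss:gtz}, we show that the matrix $L$ of symbols
among these primes is constrained only by quadratic reciprocity.
\item
In \S\ref{ss:matrix} we describe the Selmer group, up to one dimension, by a
matrix in which only the block $L$ varies. Condition~(D) bounds the relations
among the rows, and among the columns, which do not meet $L$.
\item
In \S\ref{ss:proof} we choose $L$ so that the rank is maximal. Then either no
row relation or no column relation involves $L$, and in both cases the Selmer
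group is small enough.
\end{enumerate}

\subsection{A theorem of Green, Tao and Ziegler}\label{ss:gtz}

The following is~\cite[Corollary 1.9]{GT10}, which is unconditional
by~\cite{GT12,GTZ12}, in the form given in~\cite[Theorem 1.1]{HSW14}.

\begin{thm}[Green, Tao, Ziegler]\label{t:gtz}
Consider finitely many polynomials of degree $1$ in $\ZZ[t,s]$, whose linear
parts are pairwise non-proportional and are all positive on a non-empty open
convex cone $C\subseteq\RR^2$. If no prime divides all the values of their
product on $\ZZ^2$, then they are simultaneously prime at infinitely many points
of $C\cap\ZZ^2$.
\end{thm}

We need the following variant of~\cite[Proposition 1.2]{HSW14}.

\begin{lem}\label{l:primes}
Let $T\supseteq S_0$ be a finite set of places containing all primes $\le|\I|$.
For $v\in T$ let $P_v\in\QQ_v^2$ satisfy $D(P_v)\ne0$. Then there is a
$P\in\ZZ_T^2$, as close as we wish to $P_v$ for each prime $v\in T$, such that
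each $p_i(P)$ has the sign of $p_i(P_\infty)$ and lies in $u_i\ZZ_T^*$, where
the $u_i$ are distinct primes outside $T$.
\end{lem}

\begin{proof}
Divide $p_i$ by a $T$-unit to get a form $l_i$ such that $l_i(P_\infty)>0$ and
$l_i(P_v)\in\ZZ_v^*$ for all primes $v\in T$. Let $C$ be a non-empty open convex
cone on which the $l_i$ take positive and pairwise distinct values. Choose
$Q\in\ZZ_T^2$ close to $P_v$ for all primes $v\in T$, and let $M$ be a high
power of the product of these primes. After translating by an element of
$M\ZZ^2$ we may assume $Q\in C$. The polynomials $\zeta\mapsto l_i(Q+M\zeta)$
have integer coefficients, and their values on $\ZZ^2$ are prime to $M$. No
prime $v\notin T$ divides all the values of their product, since $|\I|<v$ lines
cannot cover $\FF_v^2$. By Theorem~\ref{t:gtz} they are all prime at some
$\zeta\in C\cap\ZZ^2$. Take $P=Q+M\zeta$. The primes $u_i=l_i(P)$ are distinct
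because $P\in C$.
\end{proof}

\subsection{The vertical Brauer group}\label{ss:brauer}

From now on we assume the hypotheses of Theorem~\ref{t:main}. Let $S$ consist of
$S_0$, the primes $\le|\I|$, and the primes dividing
$ab\prod_{i\ne j}\Delta_{i,j}$. Then $2\in S$. If $c\in U_S$, then
$\delta_i(cp_\J)$ and $\hdelta_i(cp_\J)$ lie in $U_S$; in particular
$e_i\in U_S$.

\begin{lem}\label{l:local}
Let $v\notin S$ and let $P\in\ZZ_v^2$ satisfy $\val_vp_i(P)=\val_vD(P)=1$. For
every even $z=cp_\J$ with $c\in U_S$ we have
$\hs{z(P)}{D(P)}_v=\chi_v(\delta_i(z))$.
\end{lem}

\begin{proof}
Neither side changes when $z$ is multiplied by the even element $-D$, so we may
assume that $i\notin\J$. The reduction of $P$ modulo $v$ is a zero of $p_i$ but
not of the other $p_j$, so $P\equiv\lambda\xi_i$ for a unit $\lambda$. Then
$z(P)\equiv\lambda^{|\J|}z(\xi_i)$ is a unit, and (H2) gives the result because
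$|\J|$ is even.
\end{proof}

\begin{prop}\label{p:local}
There are $P_v\in\QQ_v^2$ for $v\in S$, with $D(P_v)\ne0$ and with
$P_v\in\ZZ_v^2$ for $v\notin S_0$, which satisfy hypotheses {\rm(1)} and
{\rm(2)} of Theorem~\ref{t:main} at the places of $S$, and for which
\begin{equation}\label{e:local}
\hs{f(P_v)}{D(P_v)}_v=0\quad(v\in S),\qquad
\sum_{v\in S}\hs{e_i}{p_i(P_v)}_v=0\quad(i\in\I).
\end{equation}
\end{prop}

\begin{proof}
For each $\J\subseteq\I$ such that $\prod_{i\in\J}e_i$ is a square, consider the
sum of quaternion classes
$\alpha_\J=\sum_{i\in\J}(e_i,p_i/l)\in\Br(\QQ(\PP^1))$. It does not depend on
the choice of the non-zero linear form $l$. Its pullback to $Y$ can therefore
ramify only along the fibers $p_i=0$, with residue a power of $e_i$. On such a
fiber $e_ix^2=1$ or $e_iy^2=1$, so the residue is trivial. By
purity~\cite[\S3.7]{CTS21}, $\alpha_\J$ defines a class in
$\Br^{\mathrm{vert}}(Y)$.

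Write $Q_v=(t_v,s_v)$. The map $X\to\A^2$ is smooth and the finitely many
$\alpha_\J$ are locally constant on local points. After a small perturbation at
some places of $S_0$ we may thus assume that $D(Q_v)\neq0$ for all $v$.
Equation~\eqref{e:pencil} and (H1) give
\[
\hs{f(Q_v)}{D(Q_v)}_v=\hs{f(Q_v)}{g(Q_v)}_v=0 .
\]
For $v\notin S$ it follows that $\hs{e_i}{p_i(Q_v)}_v=0$: either $p_i(Q_v)$ is a
unit, or Lemma~\ref{l:local} with $z=f$ shows that $\chi_v(e_i)=0$.

Put $\beta_i=\sum_{v\in S}\hs{e_i}{p_i(Q_v)}_v$. Orthogonality to the
$\alpha_\J$ now says that $\sum_{i\in\J}\beta_i=0$ whenever $\prod_{i\in\J}e_i$
is a square. So $e_i\mapsto\beta_i$ extends to a linear form on $U_S$, and by
(H4) there is a prime $q\notin S$ with $\chi_q(e_i)=\beta_i$ for all $i$. By
reciprocity $\sum_{v\in S}\hs{e_i}{q}_v=\beta_i$. Hence the points $P_v=qQ_v$,
$v\in S$, satisfy the second condition in~\eqref{e:local}. The other
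requirements are unaffected by this rescaling, since $q\notin S$ and $f,g$ have
even degree.
\end{proof}

We fix these points $P_v$ for the rest of the paper.

\subsection{Fibers with prescribed symbols}\label{ss:admissible}

A \textbf{type} is a triple $\omega=(i,\chi,\eps)$, where $i\in\I$,
$\eps\in\FF_2$, and $\chi:U_S\to\FF_2$ is a linear form with $\chi(e_i)=0$. Let
$\Omega$ be the finite set of all types.

\begin{define}\label{d:admissible}
An \textbf{admissible point} is a point $P\in\ZZ_{S_0}^2$, together with
pairwise distinct primes $u_i$ $(i\in\I)$ and $w_\omega$ $(\omega\in\Omega)$
outside $S$, such that the following hold.
\begin{enumerate}[(1)]
\item
For $v\in S$ and $i\in\I$, the ratio $p_i(P)/p_i(P_v)$ is a square in $\QQ_v^*$,
and is a unit if $v$ is finite.
\item
$p_i(P)$ is an $S$-unit times the product of the primes in $W_i$, where $W_i$
consists of $u_i$ and the $w_\omega$ for which $\omega$ has first entry $i$.
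\item
If $\omega=(i,\chi,\eps)$ and $w=w_\omega$, then $\chi_w=\chi$ on $U_S$, and
$P\equiv\lambda\xi_i\pmod w$ for a unit $\lambda$ with $\chi_w(\lambda)=\eps$.
\end{enumerate}
We attach to it the $\Omega\times\Omega$ matrix $L(P)$ with entries
$L(P)_{\omega,\omega'}=\hs{w_\omega}{D(P)}_{w_{\omega'}}$.
\end{define}

Let $\cL$ be the set of $\Omega\times\Omega$ matrices $L$ over $\FF_2$ such that
\[
L_{\omega,\omega'}+L_{\omega',\omega}=\chi(-1)\chi'(-1)
\]
for any two distinct types $\omega=(i,\chi,\eps)$ and
$\omega'=(i',\chi',\eps')$. This set is non-empty and is stable under adding
symmetric matrices.

\begin{prop}\label{p:realize}
Every $L\in\cL$ equals $L(P)$ for some admissible point $P$.
\end{prop}

\begin{proof}
Order $\Omega$ and choose the primes $w_\omega$ in turn, applying (H4) to the
union of $S$ and the primes already chosen. For $\omega=(i,\chi,\eps)$ we
require that $\chi_{w_\omega}=\chi$ on $U_S$ and that
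\begin{equation}\label{e:offdiag}
\chi_{w_\omega}(w_{\omega'})=L_{\omega',\omega}
\end{equation}
for $\omega'<\omega$. By quadratic reciprocity and the definition of $\cL$,
\eqref{e:offdiag} then holds for all $\omega'\ne\omega$.

Next, for each $w=w_\omega$ choose $\zeta\in\ZZ_w^2$ with $p_i(\zeta)=1$ and
$\lambda\in\ZZ_w^*$ with $\chi_w(\lambda)=\eps$. Put
$P_w=\lambda\xi_i+\mu w\zeta$, with $\mu\in\ZZ_w^*$. Then $p_i(P_w)=\mu w$,
while for $j\ne i$ the value $p_j(P_w)$ is a unit whose residue does not depend
on $\mu$. We can therefore choose $\mu$ so that
$\hs{w}{D(P_w)}_w=L_{\omega,\omega}$.

Apply Lemma~\ref{l:primes} with $T=S\cup\{w_\omega\}_{\omega\in\Omega}$. If the
approximation is close enough, the resulting point $P$ lies in $\ZZ_{S_0}^2$ and
is admissible, and $L(P)$ has the same diagonal as $L$. The other entries agree
by (H2) and~\eqref{e:offdiag}.
\end{proof}

\subsection{The Selmer groups of admissible fibers}\label{ss:matrix}

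Let $S_1$ consist of $S_0$ and the primes $v\in S\setminus S_0$ with
$\val_vD(P_v)=1$. Then $2\in S_1$, and $a$, $b$ and all the $p_i(P_v)$ are units
at every $v\in S\setminus S_1$. Let $r$ be the number of places $v\in S_1$ at
which $D(P_v)$ is a square. These places lie in $S_0$, and $r\ge2$.

Let $P$ be an admissible point. The numbers $f(P)$, $g(P)$, $D(P)$ satisfy the
assumptions made before Proposition~\ref{p:units}, with
$\Sigma=S_1\cup\bigcup_iW_i$ and with this value of $r$. Put
\[
V=\{cp_\J\in\G : c\in U_{S_1},\ |\J|\text{ even}\},\qquad
\hV=\FF_2^{S_1}\oplus\FF_2^{\I},
\]
so that $\dim\hV=\dim V+1$. We regard elements of $\hV$ as pairs of subsets
$(Z,\J)$ with $Z\subseteq S_1$ and $\J\subseteq\I$. The linear map
\[
\ev:V\oplus\FF_2^\Omega\longrightarrow U_\Sigma,\qquad
(z,\eta)\longmapsto z(P)\prod_\omega w_\omega^{\eta_\omega}
\]
is injective, as one sees from the valuations first at the $u_i$ and then at the
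$w_\omega$. Counting dimensions, its image is a hyperplane. Define linear forms
on $U_\Sigma$ by
\[
\rho_{Z,\J}(k)=\sum_{v\in Z}\hs{k}{D(P)}_v
 +\sum_{j\in\J}\sum_{v\in W_j}\hs{k}{D(P)}_v,
\qquad \rho_\omega(k)=\hs{k}{D(P)}_{w_\omega}.
\]
Their common kernel is $\Sel(D(P))$. Composing them with $\ev$ gives a bilinear
pairing
\[
R_P:(V\oplus\FF_2^\Omega)\times(\hV\oplus\FF_2^\Omega)\longrightarrow\FF_2,
\qquad
R_P=\begin{pmatrix}
\rho_{Z,\J}(z(P))&\rho_{\omega'}(z(P))\\
\rho_{Z,\J}(w_\omega)&L(P)_{\omega,\omega'}
\end{pmatrix}.
\]
Let $K_P$ and $\widehat K_P$ be its left and right kernels. Then
$K_P=\ev^{-1}(\Sel(D(P)))$, and so
\begin{equation}\label{e:dimensions}
\dim\Sel(D(P))\le\dim K_P+1=\dim\widehat K_P .
\end{equation}

\begin{lem}\label{l:rows}
The two upper blocks of $R_P$ do not depend on $P$. Moreover
$f(P)\in\Sel(D(P))$ and $\dim(K_P\cap V)\le r$.
\end{lem}

\begin{proof}
Let $z\in V$. By Lemma~\ref{l:local}, (H2) and reciprocity,
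\[
\sum_{v\in W_j}\hs{z(P)}{D(P)}_v=\sum_{v\notin S}\hs{\delta_j(z)}{p_j(P)}_v
=\sum_{v\in S}\hs{\delta_j(z)}{p_j(P)}_v .
\]
At the places of $S$ we may replace $P$ by $P_v$. Using Lemma~\ref{l:local} once
more for $\omega=(i,\chi,\eps)$, we obtain
\begin{align*}
\rho_{Z,\J}(z(P))&=\sum_{v\in Z}\hs{z(P_v)}{D(P_v)}_v
 +\sum_{j\in\J}\sum_{v\in S}\hs{\delta_j(z)}{p_j(P_v)}_v,\\
\rho_\omega(z(P))&=\chi(\delta_i(z)).
\end{align*}
The right hand sides do not involve $P$. For $z=f\in V$ they vanish,
by~\eqref{e:local} and because $\chi(e_i)=0$. If $z\in K_P\cap V$, then
$\delta_i(z)$ is killed by every linear form on $U_S$ which kills $e_i$, so
$\delta_i(z)\in\{1,e_i\}$ for all $i$. Thus $K_P\cap V\subseteq\G_D$, and
$\dim\G_D\le2\le r$ by Condition~(D).
\end{proof}

\begin{lem}\label{l:columns}
The lower left block of $R_P$ does not depend on $P$. Moreover
$\dim(\widehat K_P\cap\hV)\le r+1$.
\end{lem}

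\begin{proof}
Let $(Z,\J)\in\hV$. By (H3) there is a $c\in U_S$, unique by (H4), such that
\begin{equation}\label{e:c}
\chi_w(c)=\sum_{v\in Z}\hs{w}{D(P_v)}_v+\sum_{v\in S}\hs{w}{p_\J(P_v)}_v
\quad\text{for all primes }w\notin S.
\end{equation}
Setting $\theta(Z,\J)=cp_\J$ defines a homomorphism $\theta:\hV\to\G$, which
does not depend on $P$. For $(Z,\J)=(S_1,\I)$ the first sum may be extended to
all of $S$, and the right hand side becomes
$\sum_{v\in S}\hs{w}{-ab}_v=\chi_w(-ab)$. Hence $\theta(S_1,\I)=D$.

The first assertion will follow from the formula
\begin{equation}\label{e:lower}
\rho_{Z,\J}(w_\omega)=\chi\bigl(\hdelta_i(\theta(Z,\J))\bigr)+\eps|\J|
\qquad\text{for }\omega=(i,\chi,\eps).
\end{equation}
Both sides are linear in $(Z,\J)$ and vanish at $(S_1,\I)$, the left hand side
by reciprocity. So we may assume that $i\notin\J$. Write $w=w_\omega$. At the
primes $v\in W_j$ with $j\in\J$ we have $\hs{w}{D(P)}_v=\hs{w}{p_\J(P)}_v$ by
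(H2). The only other places where $\hs{w}{p_\J(P)}_v$ can be non-zero are $w$
and those of $S$. Reciprocity and~\eqref{e:c} therefore give
\[
\rho_{Z,\J}(w)=\sum_{v\in Z}\hs{w}{D(P)}_v
 +\sum_{v\in S\cup\{w\}}\hs{w}{p_\J(P)}_v=\chi_w(c)+\chi_w(p_\J(P)).
\]
Since $p_\J(P)\equiv\lambda^{|\J|}p_\J(\xi_i)\pmod w$ with
$\chi_w(\lambda)=\eps$, this is~\eqref{e:lower}.

Now let $(Z,\J)\in\widehat K_P\cap\hV$, so that~\eqref{e:lower} vanishes for
every type. Taking $\chi=0$ and $\eps=1$ shows that $|\J|$ is even. Letting $i$
and $\chi$ vary then shows that $\theta(Z,\J)\in\G^D$. By Condition~(D), the
image of $\widehat K_P\cap\hV$ under $\theta$ thus has dimension at most $1$.

It remains to bound the kernel. Suppose in addition that $\theta(Z,\J)=1$, that
is, $\J=\emptyset$ and $c=1$. The linear form $\sum_{v\in Z}\hs{\cdot}{D(P_v)}_v$
on $\prod_{v\in S_1}\QQ_v^*/(\QQ_v^*)^2$ kills the $S_1$-units, because
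$U_{S_1}\subseteq V$. It also kills all primes $w\notin S$, by~\eqref{e:c}.
These elements generate the product: the $S_1$-units realize every choice of
sign and valuations, and by Dirichlet's theorem the primes realize every choice
of unit classes at the finite places. So the form is zero, and $D(P_v)$ is a
square for every $v\in Z$. There are at most $2^r$ such sets $Z$, so the kernel
has dimension at most $r$.
\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Admissible points exist by Proposition~\ref{p:realize}. Choose one for which
$R_P$ has maximal rank. We claim that $K_P\subseteq V$ or
$\widehat K_P\subseteq\hV$.

Otherwise there are $k\in K_P$ and $\widehat k\in\widehat K_P$ whose components
in $\FF_2^\Omega$ are both non-zero. These components are equal or linearly
independent, so some linear form $\varphi$ on $\FF_2^\Omega$ takes the value $1$
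on both. Extend $\varphi$ by zero on $V$ and on $\hV$. The matrix
$\varphi\otimes\varphi$ is symmetric, so Proposition~\ref{p:realize} gives an
admissible point $P'$ with $L(P')=L(P)+\varphi\otimes\varphi$. By
Lemmas~\ref{l:rows} and~\ref{l:columns} the other three blocks do not change,
and so
\[
R_{P'}(h,\widehat h)=R_P(h,\widehat h)+\varphi(h)\varphi(\widehat h)
\qquad\text{for all }h,\widehat h.
\]
If $h\in K_{P'}$, then taking $\widehat h=\widehat k$ gives $\varphi(h)=0$, and
hence $h\in K_P$. Since $\varphi(k)=1$, it follows that $K_{P'}\subsetneq K_P$.
This contradicts the choice of $P$ and proves the claim.

By the claim and the two lemmas, $\dim K_P\le r$ or $\dim\widehat K_P\le r+1$.
In either case~\eqref{e:dimensions} gives $\dim\Sel(D(P))\le r+1$. Since
$f(P)\in\Sel(D(P))$, Proposition~\ref{p:units} provides $x,y\in\ZZ_{S_0}$ with
$f(P)x^2+g(P)y^2=1$. The coordinates of $P$ are coprime in $\ZZ_{S_0}$, because
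$\deg D\ge2$ and $\val_vD(P)\le1$ for all $v\notin S_0$. Thus
$(P,x,y)\in\X(\ZZ_{S_0})$.
\end{proof}

\begin{rem}
Hypothesis~(2) and the first half of Condition~(D) were used only through the
inequality $\dim\G_D\le r$. They can therefore be replaced by the single
assumption that $D(t_v,s_v)$ is a non-zero square for at least $\dim\G_D$ places
$v\in S_0$.
\end{rem}

\end{document}
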